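\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{context}{\indent}
\numberwithin{equation}{context}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zp}{\overline{\mathbb{Z}}[\frac{1}{p}]}
\newcommand{\Gs}{G^{\ast F^\ast}}
\newcommand{\EG}{\mathsf{E}_G}
\newcommand{\KG}{\mathsf{K}_{G^\ast}}
\newcommand{\AG}{\mathsf{A}_G}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Cur}{\mathrm{Cur}}

\title{\normalsize\bf ON ENDOMORPHISM ALGEBRAS OF GELFAND--GRAEV REPRESENTATIONS AT BAD PRIMES}
\author{Claude}
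\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-15mm}
\begin{abstract}
\noindent Let $G^F$ be a finite reductive group in characteristic $p$, Suzuki and Ree groups included. We prove that, once $p$ alone is inverted, the endomorphism ring of a Gelfand--Graev representation of $G^F$ coincides with the ring of $p$-modular Brauer characters of the dual group. Li and Shotton obtained this after also inverting the bad primes, and predicted that this was unnecessary. We further lift this ring to the centre of the group algebra, describe its image under the Curtis homomorphisms by explicit congruences, and deduce two conjectures of Bonnaf\'e and Kessar.
\end{abstract}

\begin{context}\label{sec-intro}
{\bf Introduction.}\;--- Fix a connected reductive group $G$ over $\F=\overline{\F}_p$ and an endomorphism $F$ of $G$, some power of which is a Frobenius endomorphism. Choose an $F$-stable maximal torus $T$ in an $F$-stable Borel subgroup with unipotent radical $U$, and put $W=N_G(T)/T$. Except in Section \ref{sec-p}, $\Lambda$ denotes a ring with $\Zp\subset\Lambda\subset\Qb$. Let $\psi$ be a regular character of $U^F$, with associated idempotent $e_\psi\in\Lambda U^F$. The endomorphisms of the Gelfand--Graev representation $\Gamma=\mathrm{Ind}_{U^F}^{G^F}\psi$ form the commutative ring
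\[
\Lambda\EG:=\mathrm{End}_{\Lambda G^F}(\Gamma)=e_\psi\Lambda G^Fe_\psi.
\]

Let $(G^\ast,F^\ast)$ be dual to $(G,F)$, and fix homomorphisms $(\Q/\Z)_{p'}\simeq\F^\times\hookrightarrow\Qb^\times$. Write $\AG$ for the ring of $\Qb$-valued class functions on the set of semisimple elements of $\Gs$. For $f\in\AG$, let $z(f)$ be the central element of $\Qb G^F$ acting by the scalar $f(s)$ on the rational Lusztig series $\mathcal{E}(G^F,s)$, for each $s$. Over $\Qb$, the representation $\Gamma$ is multiplicity free and has exactly one constituent in each series (see \cite[Sec.\;1]{BK}). Hence $f\mapsto z(f)e_\psi$ is an isomorphism from $\AG$ to $\Qb\EG$. On the other hand, Brauer characters embed the Grothendieck ring $\KG$ of finite-dimensional $\F\Gs$-modules as a lattice in $\AG$. We thus identify
\begin{equation}\label{identify}
\Qb\EG=\AG=\Qb\KG.
\end{equation}

The group $W\rtimes\langle F\rangle$, with $\langle F\rangle$ infinite cyclic, acts on the points of $T$. For $t\in T$, let $W_t$ be the stabiliser of $t$ in $W$, and put
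\[
\cC_t:=\{wF\in WF: wF(t)=t\}.
\]
This set is either empty or a coset of $W_t$. For $f\in\AG$, let $\sum_{t\in T^{wF}}f_w(t)\,t$ be the image of $f$ under the Curtis homomorphism to a torus of type $w$ (see Section \ref{sec-prelim}).

{\bf Main theorem.} {\it For all $G$, $F$ and $\Lambda$ as above, $\Lambda\EG=\Lambda\KG$. More precisely, the following conditions on $f\in\AG$ are equivalent:
\begin{enumerate}
\item[\rm(i)] $f\in\Lambda\KG$;
\item[\rm(ii)] for each $t\in T$ with $\cC_t\neq\emptyset$, and each character $\chi$ of a finite quotient of the group generated by $\cC_t$,
\[
\frac{1}{|W_t|}\sum_{wF\in\cC_t}\chi(wF)f_w(t)\in\Lambda;
\]
\item[\rm(iii)] $z(f)\in\Lambda G^F$;
\item[\rm(iv)] $f\in\Lambda\EG$.
\end{enumerate}}

For a Frobenius endomorphism $F$, the equality $\Lambda\EG=\Lambda\KG$ was proved by Li \cite[Thm.\;2.3]{Li} when $|W|$ is invertible in $\Lambda$, and by Li and Shotton \cite{LS} when the bad primes for $G$ are invertible in $\Lambda$. The latter authors expected their hypothesis to be superfluous, and our theorem confirms this. For $\mathrm{GL}_n$, the result goes back to Helm \cite{Helm} and Helm--Moss \cite{HM}. Eteve \cite[Sec.\;6]{Eteve} has given a second proof, by categorical traces, for groups with connected centre and good primes. The remaining requirement $1/p\in\Lambda$ is necessary: if $G$ is not a torus and is defined over $\F_q$ with $q\geq4$, the equality fails over every ring between $\Zb$ and $\Qb$ in which $p$ is not invertible (Section \ref{sec-p}).

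Condition (iii) shows that the natural map from the centre of $\Lambda G^F$ to $\Lambda\EG$ is surjective and is split by a ring homomorphism. Applied to idempotents, it recovers the theorem of Brou\'e and Michel \cite{BM} on blocks and Lusztig series. Condition (ii) determines the integral image of the product of the Curtis homomorphisms. That image was described by Bonnaf\'e and Kessar \cite{BK} at primes not dividing $|W|$, and by Li \cite{Li2} for $\mathrm{GL}_n$ and $\mathrm{U}_n$. In Section \ref{sec-BK} we find the exact set of primes at which it is saturated. We also prove Conjectures 1 and 2 of \cite{BK} for every prime $\ell\neq p$; they were established there for $\ell\nmid|W|$.

{\bf Relation with invariant theory.} Suppose that $F$ is a Frobenius endomorphism, and let $\mathsf{B}_{G^\vee}$ be the coordinate ring of $(T^\vee\sslash W)^{F^\vee}$, where $T^\vee$ is the dual torus over $\Z$. When the derived group of $G^\ast$ is simply connected, $\mathsf{B}_{G^\vee}=\KG$ by \cite[Thm.\;3.13]{Li}. For such groups we therefore obtain
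\[
\Zp\EG=\Zp\mathsf{B}_{G^\vee}.
\]
Eteve \cite{Eteve} also constructs, for $\ell\neq p$, a homomorphism from $\mathsf{B}_{G^\vee}$ to the centre of $\Zb_\ell G^F$. This is the closest antecedent of the implication (i)$\Rightarrow$(iii), which we reach by a different and elementary route.

{\bf On the proof of the main theorem.} We prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i). The last step is the duality argument of \cite{Li,LS}, recalled in Section \ref{sec-prelim}. A computation from \cite[Secs.\;6--7]{LS} expresses each coefficient of $z(f)$ as an average, over a coset of a Weyl group, of a sign times a Green function times $f_w(t)$. In \cite{LS} this average is evaluated through unipotent characters of the dual group, and this is where the bad primes enter.

We show instead that each factor is an integral combination of characters of the coset, so that the average is integral by orthogonality. Section \ref{sec-coset} gives a criterion for recognising such combinations. In Section \ref{sec-Brauer} we verify it for $f_w(t)$, when $f$ is a Brauer character, using a truncated form of the operator in Dwork's trace formula \cite{Dwork}. This is the main new step. In Section \ref{sec-Green} we verify it for Green functions by counting points, and Section \ref{sec-centre} concludes. Neither the classification of unipotent characters nor the theory of character sheaves is needed.
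\end{context}

\begin{context}\label{sec-prelim}
{\bf Preliminaries.}\;--- The standard facts collected here hold for all the endomorphisms $F$ that we consider; see \cite{Carter}, \cite{DM} and \cite[Secs.\;1--2]{BK}.

{\bf Maximal tori.} Let $\mathcal{T}_G$ be the set of $F$-stable maximal tori of $G$. For $w\in W$, choose $g_w\in G$ such that $g_w^{-1}F(g_w)\in N_G(T)$ represents $w$, and put $T_w=g_wTg_w^{-1}$. Conjugation by $g_w$ identifies $T^{wF}$ with $T_w^F$. For any $G^F$-invariant function $\phi$ on $\mathcal{T}_G$,
\begin{equation}\label{average}
\frac{1}{|G^F|}\sum_{S\in\mathcal{T}_G}|S^F|\,\phi(S)=\frac{1}{|W|}\sum_{w\in W}\phi(T_w).
\end{equation}
Let $\epsilon$ be the sign character of $W$, extended to $W\rtimes\langle F\rangle$ by $\epsilon(F)=1$. If $S$ is $G^F$-conjugate to $T_w$, put $\epsilon(S)=\epsilon(w)$; this sign is usually written $\epsilon_G\epsilon_S$.

{\bf Curtis homomorphisms.} Let $Y$ be the cocharacter lattice of $T$, which is also the character lattice of the dual torus $T^\ast\subset G^\ast$. Our choices identify $T$ with $(Y\otimes\Z_{(p)})/Y$, so we may view each $t\in T$ as a coset of $Y$ in $Y\otimes\Q$. The torus $T_w^\ast$ dual to $T_w$ is a conjugate of $T^\ast$. Conjugation identifies its character lattice with $Y$, and $F^\ast$ then acts on it as $wF$. Two elements of $Y$ agree on $T_w^{\ast F^\ast}$ exactly when they are congruent modulo $(wF-1)Y$. The duality isomorphism $T^{wF}\to\Irr(T_w^{\ast F^\ast})$ is $t\mapsto\widehat{t}$, where
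\begin{equation}\label{duality}
\widehat{t}=\text{the restriction of the character }(wF-1)\nu\in Y,\text{ for any }\nu\in t.
\end{equation}

For $S\in\mathcal{T}_G$ and $\theta\in\Irr(S^F)$, the constituents of the Deligne--Lusztig character $R_S^G(\theta)$ lie in a single series $\mathcal{E}(G^F,s)$, and we put $f(S,\theta):=f(s)$. When $S=T_w$, one may take for $s$ the element of $T_w^{\ast F^\ast}$ such that $\theta(g_wtg_w^{-1})=\widehat{t}(s)$ for all $t\in T^{wF}$. The Curtis homomorphism $\Cur_S^G$ of \cite{Curtis} sends $f$ to the element $f_S\in\Qb S^F$ satisfying $\theta(f_S)=f(S,\theta)$ for all $\theta$. We write $f_S(y)$ for the coefficient of $y$ in $f_S$, and put $f_w(t):=f_{T_w}(g_wtg_w^{-1})$. Thus
\begin{equation}\label{curtis}
f|_{T_w^{\ast F^\ast}}=\sum_{t\in T^{wF}}f_w(t)\,\widehat{t}.
\end{equation}
By Lang's theorem, $f_w$ does not depend on $g_w$. Replacing $g_w$ by $g_w\dot{x}^{-1}$, where $\dot{x}$ represents $x\in W$, gives $f_{xwF(x)^{-1}}(x(t))=f_w(t)$. In particular, the function $wF\mapsto f_w(t)$ on $\cC_t$ is invariant under conjugation by $W_t$.

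{\bf Central elements.} The regular character of $G^F$ is $|U^F|^{-1}\sum_{S,\theta}\epsilon(S)R_S^G(\theta)$, by \cite[Cor.\;7.5.6]{Carter}. Let $z(f)(g)$ denote the coefficient of $g$ in $z(f)$. Projecting the regular character onto each Lusztig series, we get
\begin{equation}\label{coefficient}
|U^F|\,z(f)(g^{-1})=\frac{1}{|G^F|}\sum_{S\in\mathcal{T}_G}\epsilon(S)\sum_{\theta\in\Irr(S^F)}f(S,\theta)\,R_S^G(\theta)(g).
\end{equation}

{\bf The symmetrizing form.} Let $\tau(f)$ be $|U^F|$ times the coefficient of $1$ in $z(f)e_\psi$. Clearly $\tau(\Lambda\EG)\subset\Lambda$. We have $R_S^G(\theta)(e_\psi)=\langle R_S^G(\theta),\Gamma\rangle=\epsilon(S)$; see \cite[Sec.\;2]{BK}. So (\ref{coefficient}), followed by (\ref{average}) for $G$ and for $G^\ast$, yields
\[
\tau(f)=\frac{1}{|G^F|}\sum_{S,\theta}f(S,\theta)=\frac{1}{|\Gs|}\sum_{S^\ast\in\mathcal{T}_{G^\ast}}\;\sum_{s\in S^{\ast F^\ast}}f(s).
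\]
The Steinberg character $\St$ of $\Gs$ takes the value $\pm|C_{G^\ast}(s)^{\circ F^\ast}|_p$ at a semisimple element $s$, and $s$ lies in exactly $\St(s)^2$ members of $\mathcal{T}_{G^\ast}$ \cite[Thms.\;6.5.9 and 3.4.1]{Carter}. Therefore
\begin{equation}\label{tau}
\tau(f)=\frac{1}{|\Gs|}\sum_{s\in\Gs\text{ semisimple}}f(s)\,\St(s)^2.
\end{equation}
The next lemma is essentially \cite[Prop.\;2.2]{Li}.

{\bf Lemma.} {\it If $f\in\AG$ satisfies $\tau(f\pi)\in\Lambda$ for all $\pi\in\KG$, then $f\in\Lambda\KG$.}

{\it Proof.} The semisimple elements of $\Gs$ are its $p$-regular elements. On them, the characters of the projective indecomposable modules form the basis dual to the irreducible Brauer characters \cite[Sec.\;18.1]{Serre}. By (\ref{tau}), $f\cdot\St^2$ is a $\Lambda$-linear combination of projective characters, so it lies in $\Lambda\KG$. Multiplication by $\St$ preserves $\KG$, and its determinant $\prod_s\St(s)$ is a power of $p$ up to sign. Hence it is an automorphism of $\Lambda\KG$.\qed
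\end{context}

\begin{context}\label{sec-coset}
{\bf Characters of cosets.}\;--- Let $V$ be a subgroup of $W$, let $\gamma\in WF$ normalise $V$, and put $\cC=V\gamma$. Then $\cC$ generates the group $\langle\cC\rangle=V\rtimes\langle\gamma\rangle$. By a {\it $\Lambda$-character} of $\cC$ we mean the restriction to $\cC$ of a $\Lambda$-linear combination of characters of finite quotients of $\langle\cC\rangle$. We need three properties.

First, $\Lambda$-characters are stable under products and under restriction to a smaller coset of the same kind. Second,
\begin{equation}\label{mean}
\frac{1}{|V|}\sum_{c\in\cC}\varphi(c)\in\Lambda\quad\text{for every $\Lambda$-character $\varphi$ of $\cC$.}
\end{equation}
Indeed, when $\varphi$ is the character of a representation, this average is the trace of $\gamma$ on the $V$-invariants.

Third, a function $\varphi$ on $\cC$ that is invariant under $V$-conjugation is a $\Lambda$-character if and only if
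\begin{equation}\label{test}
\frac{1}{|V|}\sum_{c\in\cC}\chi(c)\varphi(c)\in\Lambda\quad\text{for all characters $\chi$ of finite quotients of $\langle\cC\rangle$.}
\end{equation}
Necessity follows from the first two properties. For sufficiency, choose one extension with finite image of each $\gamma$-stable irreducible representation of $V$. By Clifford theory, the characters of these extensions restrict to an orthonormal basis of the invariant functions on $\cC$. The coordinates of $\varphi$ in this basis are among the numbers (\ref{test}).

Condition (ii) of the main theorem therefore says that $wF\mapsto f_w(t)$ is a $\Lambda$-character of $\cC_t$ whenever $\cC_t\neq\emptyset$.

{\bf Lemma.} {\it Let $\varphi:\cC\to\Z$ be a function. Suppose that, for every prime $\ell\neq p$ and every $N\geq1$, there are a free $\Z/\ell^N$-module $M$ of finite rank with a linear action of $V$, and an endomorphism $\Phi$ of $M$, such that for all $x\in V$
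\begin{equation}\label{criterion}
\Phi\,x=(\gamma x\gamma^{-1})\,\Phi\quad\text{and}\quad\varphi(x\gamma)\equiv\Tr(x\Phi\,|\,M)\pmod{\ell^N}.
\end{equation}
Then $\varphi$ is a $\Zp$-character of $\cC$.}

{\it Proof.} If $x,y\in V$ and $y(x\gamma)y^{-1}=x'\gamma$, then $x'\Phi=y(x\Phi)y^{-1}$. As $N$ is arbitrary, $\varphi$ is invariant under $V$-conjugation.

It remains to check (\ref{test}). Let $\rho$ be a representation of $\langle\cC\rangle$ with finite image, and put $\Sigma=\sum_{c\in\cC}\varphi(c)\Tr\,\rho(c)$. Fix $\ell\neq p$ and an embedding $\Qb\hookrightarrow\Qb_\ell$. Let $\mathrm{val}$ be the valuation with $\mathrm{val}(\ell)=1$, and put $e=\mathrm{val}(|V|)$. We must show that $\mathrm{val}(\Sigma)\geq e$.

Realise $\rho$ on a lattice over the ring of integers $\mathcal{O}$ of a finite extension of $\Q_\ell$. Given $k\geq1$, choose $N>ke$, and take $M$ and $\Phi$ as in the hypothesis. On the free $\mathcal{O}/\ell^N$-module $M\otimes\rho$, consider
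\[
\sigma=\sum_{x\in V}x\otimes\rho(x)\quad\text{and}\quad\Psi=\Phi\otimes\rho(\gamma).
\]
These operators commute by (\ref{criterion}), and $\sigma^2=|V|\sigma$. Hence $(\sigma\Psi)^k=|V|^{k-1}\sigma\Psi^k$.

Lift the matrix of $\sigma\Psi$ to a matrix $A$ over $\mathcal{O}$. All entries of $A^k$ are divisible by $\ell^{(k-1)e}$, so every eigenvalue of $A$ has valuation at least $(k-1)e/k$. Since $\Sigma\equiv\Tr A\pmod{\ell^N}$, we get $\mathrm{val}(\Sigma)\geq(k-1)e/k$. Now let $k$ tend to infinity.\qed
\end{context}

\begin{context}\label{sec-Brauer}
{\bf Brauer characters on maximal tori.}\;--- In this section we prove (i)$\Rightarrow$(ii). As in \cite{LS}, we first pass to a central extension of $G^\ast$, so that the modules in question become algebraic.

Let $G_{\mathrm{sc}}$ be the simply connected cover of the derived group of $G^\ast$, and let $T_{\mathrm{sc}}\subset G_{\mathrm{sc}}$ be the maximal torus lying over $T^\ast$. The endomorphism $F^\ast$ lifts to $G_{\mathrm{sc}}$ \cite[9.16]{Steinberg}, and $T^\ast$ acts on $G_{\mathrm{sc}}$ by conjugation. Put
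\[
H:=G_{\mathrm{sc}}\rtimes T^\ast.
\]
This is a connected reductive group with maximal torus $T_H=T_{\mathrm{sc}}\times T^\ast$. Multiplication defines an $F^\ast$-equivariant surjection $H\to G^\ast$, whose kernel is a central torus isomorphic to $T_{\mathrm{sc}}$. By Lang's theorem, $H^{F^\ast}\to\Gs$ is surjective. The following lemma is well known (compare \cite[Sec.\;5]{LS}).

{\bf Lemma.} {\it Every simple $\F H^{F^\ast}$-module $M$ is the restriction of an algebraic $H$-module.}

{\it Proof.} By \cite[13.3]{Steinberg}, a simple $G_{\mathrm{sc}}^{F^\ast}$-submodule of $M$ is the restriction of a simple algebraic $G_{\mathrm{sc}}$-module. Extending its highest weight to $T_H$, we extend this module to an algebraic $H$-module $M_0$. The abelian group $H^{F^\ast}/G_{\mathrm{sc}}^{F^\ast}=T^{\ast F^\ast}$ has an eigenvector in $\mathrm{Hom}_{G_{\mathrm{sc}}^{F^\ast}}(M_0,M)$. The corresponding character extends to an algebraic character $\lambda$ of $H/G_{\mathrm{sc}}=T^\ast$. We obtain a nonzero map $M_0\otimes\lambda\to M$ between simple $H^{F^\ast}$-modules, which must be an isomorphism.\qed

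{\bf Proposition.} {\it Let $\pi\in\KG$, and let $t\in T$ satisfy $\cC_t\neq\emptyset$. Then $wF\mapsto\pi_w(t)$ is an integer-valued $\Zp$-character of $\cC_t$.}

{\it Proof.} We may assume that $\pi$ is irreducible. Its inflation to $H^{F^\ast}$ then comes from an algebraic $H$-module. Let $Y_H\supset Y$ be the character lattice of $T_H$. The action of $W\rtimes\langle F\rangle$ on $Y\otimes\Q$ extends naturally to $Y_H\otimes\Q$. Let $a(\mu)$ be the multiplicity of the weight $\mu\in Y_H$ in our $H$-module, and extend $a$ by zero to $Y_H\otimes\Q$. This function is $W$-invariant and has finite support.

Let $wF\in\cC_t$. The preimage of $T_w^\ast$ in $H$ is a maximal torus, and its group of $F^\ast$-fixed points maps onto $T_w^{\ast F^\ast}$. Its character lattice is identified with $Y_H$, with $F^\ast$ acting as $wF$. By (\ref{duality}), a weight $\mu\in Y_H$ restricts to the inflation of $\widehat{t}$ if and only if $\mu=(wF-1)\nu$ for some $\nu\in t+Y_H$. Such a $\nu$ is unique, because a power of $wF$ is multiplication by a positive power of $p$. So (\ref{curtis}) gives
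\begin{equation}\label{weights}
\pi_w(t)=\sum_{\nu\in t+Y_H}a(wF\nu-\nu),
\end{equation}
where only finitely many terms are nonzero.

Write $\cC_t=W_t\gamma$. The group $W_t$ permutes $t+Y_H$. Choose a finite $W_t$-stable subset $\Omega\subset t+Y_H$ containing every $\nu$ that contributes to (\ref{weights}) for some $wF\in\cC_t$. On the permutation module $\Z[\Omega]$, define
\[
\Phi[\nu]:=\sum_{\nu'\in\Omega}a(\gamma\nu-\nu')\,[\nu'].
\]
Let $x\in W_t$, and put $x'=\gamma x\gamma^{-1}\in W_t$. Since $a$ is $W$-invariant,
\[
\Phi x[\nu]=\sum_{\nu'\in\Omega}a(x'\gamma\nu-\nu')[\nu']=\sum_{\nu'\in\Omega}a(\gamma\nu-x'^{-1}\nu')[\nu']=x'\Phi[\nu].
\]
For the same reason, if $x\gamma=wF$, then
\[
\Tr(x\Phi)=\sum_{\nu\in\Omega}a(\gamma\nu-x^{-1}\nu)=\sum_{\nu\in\Omega}a(x\gamma\nu-\nu)=\pi_w(t).
\]
The reductions of $\Z[\Omega]$ and $\Phi$ modulo $\ell^N$ thus satisfy (\ref{criterion}), and the lemma of Section \ref{sec-coset} applies.\qed
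\end{context}

\begin{context}\label{sec-Green}
{\bf Green functions.}\;--- Recall that the Green function $Q_S^G$ is the restriction of $R_S^G(\mathbf{1})$ to the unipotent elements. When $g$ is unipotent and $F$ is a Frobenius endomorphism, the next proposition can be deduced from Shoji's theorem \cite{Shoji} relating Green functions to Springer representations; see the remark in \cite[Sec.\;8]{LS}. The following direct proof works for all $F$. It rests on the point count that underlies Shintani descent (compare \cite{DM2}).

{\bf Proposition.} {\it For every $g\in G^F$, the function $wF\mapsto R_{T_w}^G(\mathbf{1})(g)$ is an integer-valued $\Zp$-character of $WF$.}

{\it Proof.} Let $\mathcal{B}$ be the variety of Borel subgroups of $G$, and let $O(w)\subset\mathcal{B}\times\mathcal{B}$ be the set of pairs in relative position $w$. Put
\[
X_w=\{B\in\mathcal{B}:(B,F(B))\in O(w)\}.
\]
By \cite[Sec.\;1 and Prop.\;3.3]{DL}, $R_{T_w}^G(\mathbf{1})(g)$ is an integer, equal to the Lefschetz number of $g$ on $X_w$.

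Fix $\ell\neq p$ and $N\geq1$. Some power of $F$ is a split Frobenius endomorphism. This power stabilises each $X_w$ and acts invertibly on each of the finitely generated $\Z_\ell$-modules $H_c^i(X_w,\Z_\ell)/\text{torsion}$. Taking a further power, we find a split Frobenius endomorphism $F'=F^m$, relative to a field with $r$ elements, such that $r\equiv1\pmod{\ell^N}$ and $F'$ is congruent to the identity modulo $\ell^N$ on all these modules. As $g$ has finite order and commutes with $F'$, the map $gF'$ is a Frobenius endomorphism of $X_w$. The Grothendieck trace formula gives
\begin{equation}\label{count}
|X_w^{gF'}|\equiv R_{T_w}^G(\mathbf{1})(g)\pmod{\ell^N}.
\end{equation}

Let $\mathcal{P}=\mathcal{B}^{gF'}$, and define operators on $\Z[\mathcal{P}]$ by
\[
\mathsf{T}_w[B']=\sum_{B\in\mathcal{P},\ (B,B')\in O(w)}[B],\qquad\Phi[B]=[F(B)].
\]
The second definition makes sense because $F(g)=g$. Write $g=hF'(h)^{-1}$ by Lang's theorem. Translation by $h$ is a bijection $\mathcal{B}^{F'}\to\mathcal{P}$ preserving relative positions. So the $\mathsf{T}_w$ satisfy the relations of the Iwahori--Hecke algebra of $G^{F'}$: we have $\mathsf{T}_w\mathsf{T}_{w'}=\mathsf{T}_{ww'}$ when lengths add, and $\mathsf{T}_s^2=(r-1)\mathsf{T}_s+r$ for each simple reflection $s$. Since $r\equiv1\pmod{\ell^N}$, the map $w\mapsto\mathsf{T}_w$ is an action of $W$ on $M=(\Z/\ell^N)[\mathcal{P}]$.

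The endomorphism $F$ permutes $\mathcal{P}$ and carries $O(w)$ onto $O(F(w))$, so $\Phi\mathsf{T}_w=\mathsf{T}_{F(w)}\Phi$. Finally,
\[
\Tr(\mathsf{T}_w\Phi)=|\{B\in\mathcal{P}:(B,F(B))\in O(w)\}|=|X_w^{gF'}|.
\]
Together with (\ref{count}), this verifies (\ref{criterion}) for $V=W$ and $\gamma=F$.\qed
\end{context}

\begin{context}\label{sec-centre}
{\bf Integrality of central elements.}\;--- We now prove (ii)$\Rightarrow$(iii). Let $g\in G^F$ have semisimple part $y$ and unipotent part $u$, and put $L=C_G(y)^\circ$. The character formula \cite[Thm.\;4.2]{DL} reads
\[
R_S^G(\theta)(g)=\frac{1}{|L^F|}\sum_{h\in G^F,\ y\in{}^hS}Q_{{}^hS}^L(u)\,({}^h\theta)(y).
\]
Insert this in (\ref{coefficient}). The quantities $\epsilon(S)$ and $f(S,\theta)$ are invariant under $G^F$-conjugation, and a maximal torus contains $y$ exactly when it lies in $L$. Moreover, $\sum_\theta f(S,\theta)\theta(y)=|S^F|f_S(y^{-1})$. We obtain
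\begin{equation}\label{LSformula}
|U^F|\,z(f)(g^{-1})=\frac{1}{|L^F|}\sum_{S\in\mathcal{T}_L}|S^F|\,\epsilon(S)\,Q_S^L(u)\,f_S(y^{-1}),
\end{equation}
where the sign $\epsilon(S)$ is still taken relative to $G$. The right-hand side is the expression found in \cite[Sec.\;7]{LS} for the pairing denoted there by $\widetilde{\tau}$.

Choose an $F$-stable maximal torus $S_1$ in an $F$-stable Borel subgroup of $L$. Write $S_1=hTh^{-1}$ with $h\in G$, and let $v\in W$ be the class of $h^{-1}F(h)$. Put
\[
t=h^{-1}y^{-1}h\in T,\qquad\gamma=vF.
\]
Conjugation by $h^{-1}$ identifies $N_L(S_1)/S_1$ with a subgroup $V$ of $W_t$, and it turns the action of $F$ into that of $\gamma$. Since $F(y)=y$, we have $V\gamma\subset\cC_t$.

For $x\in V$, choose $k\in L$ such that $k^{-1}F(k)\in N_L(S_1)$ represents $x$, and put $S_x=kS_1k^{-1}$. The element $(kh)^{-1}F(kh)$ represents $xv$, so $S_x$ is a torus of type $xv$ in $G$. As $y$ is central in $L$, we also have $(kh)t(kh)^{-1}=y^{-1}$. It follows that $\epsilon(S_x)=\epsilon(x\gamma)$ and $f_{S_x}(y^{-1})=f_{xv}(t)$. Applying (\ref{average}) in $L$, we rewrite (\ref{LSformula}) as
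\begin{equation}\label{key}
|U^F|\,z(f)(g^{-1})=\frac{1}{|V|}\sum_{x\in V}\epsilon(x\gamma)\;Q_{S_x}^L(u)\;f_{xv}(t).
\end{equation}

Suppose that $f$ satisfies (ii), and view the three factors in (\ref{key}) as functions of $x\gamma\in V\gamma$. The first is a linear character. The second is a $\Lambda$-character, by the proposition of Section \ref{sec-Green} applied to $L$. The third is the restriction of a $\Lambda$-character of $\cC_t$. By (\ref{mean}), the right-hand side of (\ref{key}) lies in $\Lambda$. As $|U^F|$ is a power of $p$, condition (iii) follows.

{\bf End of proof of the main theorem.} We have shown (i)$\Rightarrow$(ii)$\Rightarrow$(iii). If $z(f)\in\Lambda G^F$, then $z(f)e_\psi\in e_\psi\Lambda G^Fe_\psi$, which is (iv). In particular, $\KG\subset\Lambda\EG$.

Now let $f\in\Lambda\EG$. For each $\pi\in\KG$, the product $f\pi$ lies in the ring $\Lambda\EG$, so $\tau(f\pi)\in\Lambda$. The lemma of Section \ref{sec-prelim} gives $f\in\Lambda\KG$.\qed

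{\bf Corollary.} {\it The map $z$ identifies $\Z[\frac1p]\KG$ with the ring of central elements of $\Z[\frac1p]G^F$ that act by a single scalar on each rational Lusztig series.}

{\it Proof.} For $f\in\KG$, every term in (\ref{key}) is an integer. So the coefficients of $z(f)$ lie in $\Q\cap\Zp=\Z[\frac1p]$.

Conversely, let $f\in\AG$ satisfy $z(f)\in\Z[\frac1p]G^F$. The images under $z$ of the irreducible Brauer characters are linearly independent elements of $\Q G^F$, so $f\in\Q\KG$. The main theorem gives $f\in\Zp\KG$ as well.\qed
\end{context}

\begin{context}\label{sec-BK}
{\bf The conjectures of Bonnaf\'e and Kessar.}\;--- In this section, $\Lambda$ is the localisation of $\Zb$ at a prime above some $\ell\neq p$. All the lattices and maps below are defined over a cyclotomic field. By faithful flatness, the results therefore also hold over the sufficiently large $\ell$-adic rings used in \cite{BK}.

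We begin with a local test for membership of $\Lambda\EG$.

{\bf Lemma.} {\it A function $f\in\AG$ lies in $\Lambda\EG$ if and only if, for each semisimple $\ell'$-element $s\in\Gs$ and each $\ell$-subgroup $P\subset\Gs$ centralising $s$, the function $y\mapsto f(sy)$ on $P$ lies in $\Lambda\Irr(P)$.}

{\it Proof.} By the main theorem we may replace $\Lambda\EG$ by $\Lambda\KG$. The condition is necessary because $\langle s\rangle\times P$ is a $p'$-group.

Conversely, extend $f$ to a class function $\widetilde{f}$ on $\Gs$ by evaluating it on semisimple parts. Every $\Lambda$-valued function on a cyclic $\ell'$-group $C$ lies in $\Lambda\Irr(C)$. So the condition implies that the restriction of $\widetilde{f}$ to each $\ell$-elementary subgroup $C\times P$ is a $\Lambda$-linear combination of characters. By Brauer's theorem \cite[Thm.\;18]{Serre}, the same is true of $\widetilde{f}$. Hence $f\in\Lambda\KG$.\qed

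Let $b\in\AG$ be the characteristic function of the $\ell$-elements. The lemma shows that $b\in\Lambda\EG$, and $b\Lambda\EG$ is the {\it unipotent part} of $\Lambda\EG$ studied in \cite{BK}. If $P$ is a Sylow $\ell$-subgroup of $\Gs$, the lemma also shows that restriction to $P$ is an isomorphism
\begin{equation}\label{stable}
b\Lambda\EG\xrightarrow{\;\sim\;}\{\phi\in\Lambda\Irr(P):\phi(s)=\phi(s')\text{ whenever $s,s'$ are $\Gs$-conjugate}\}.
\end{equation}

Two homomorphisms are considered in \cite{BK}. The first is attached to an $F$-stable Levi complement $L$ of a parabolic subgroup of $G$. Under (\ref{identify}), this map $\Cur_L^G:\Qb\EG\to\Qb\mathsf{E}_L$ is by definition restriction from $\Gs$ to $L^{\ast F^\ast}$.

For the second, let $d\geq1$, and mark the objects attached to $(G,F^d)$ with a superscript $(d)$. The Curtis--Shoji homomorphism $\Delta:\Qb\EG^{(d)}\to\Qb\EG$ of \cite[Thm.\;1]{CS} is characterised by
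\[
\Cur_S^G\circ\Delta=\mathrm{N}_{F^d/F}\circ\Cur_S^{G,(d)}\quad\text{for all }S\in\mathcal{T}_G,
\]
where $\mathrm{N}_{F^d/F}:S^{F^d}\to S^F$ is the norm. By (\ref{duality}), the norm corresponds to restriction of characters from $S^{\ast F^{\ast d}}$ to $S^{\ast F^\ast}$. So $\Delta$ is restriction from $G^{\ast F^{\ast d}}$ to $\Gs$.

Parts (a)--(c) of the next proposition are Conjecture 2 of \cite{BK}, and (c) implies their Conjecture 1. Part (d) was proved there for $\ell\nmid|W|$.

{\bf Proposition.} {\it For every prime $\ell\neq p$:
\begin{enumerate}
\item[\rm(a)] $\Cur_L^G(\Lambda\EG)\subset\Lambda\mathsf{E}_L$;
\item[\rm(b)] $\Delta(\Lambda\EG^{(d)})\subset\Lambda\EG$;
\item[\rm(c)] if $\ell\nmid[G^{F^d}:G^F]$, then $\Delta$ induces an isomorphism $b^{(d)}\Lambda\EG^{(d)}\simeq b\Lambda\EG$;
\item[\rm(d)] the equality $\Lambda\EG=\{f\in\AG:f_S\in\Lambda S^F\text{ for all }S\in\mathcal{T}_G\}$ holds if and only if $\ell\nmid[G^F:S^F]$ for some $S\in\mathcal{T}_G$.
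\end{enumerate}}

{\it Proof.} Brauer characters restrict to Brauer characters, so (a) and (b) follow from the main theorem. For (c) and (d), we use two standard facts (see \cite[Ch.\;11]{DM}). Dual finite reductive groups have the same order. Also, the centraliser of an $\ell$-element in a connected reductive group has an abelian $\ell$-group as its group of components.

(c) A Sylow $\ell$-subgroup $P$ of $\Gs$ is also one of $G^{\ast F^{\ast d}}$. By (\ref{stable}), it suffices to show that two elements $s,s'\in P$ that are conjugate in $G^{\ast F^{\ast d}}$ are conjugate in $\Gs$. We may assume that $P\neq1$.

We claim that $\ell\nmid d$. The order formula \cite[Sec.\;2.9]{Carter} provides algebraic integers $\lambda_i$ such that $|G^{F^n}|_{p'}=\pm\prod_i(\lambda_i^n-1)$ for all $n\geq1$. As $\ell$ divides $|G^F|$, some $\lambda_i$ is congruent to $1$ modulo the maximal ideal of $\Lambda$. The factor $1+\lambda_i+\dots+\lambda_i^{d-1}$ of $[G^{F^d}:G^F]$ is then congruent to $d$. This proves the claim.

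Write $s'=hsh^{-1}$ with $h\in G^{\ast F^{\ast d}}$. The element $c=h^{-1}F^\ast(h)$ centralises $s$ and satisfies $c\,F^\ast(c)\cdots F^{\ast(d-1)}(c)=1$. Let $A$ be the component group of $C_{G^\ast}(s)$. The class of $c$ in the $\ell$-group $A/(F^\ast-1)A$ is killed by $d$, so it is trivial. By Lang's theorem, $c=k^{-1}F^\ast(k)$ for some $k\in C_{G^\ast}(s)$. Then $hk^{-1}$ lies in $\Gs$ and conjugates $s$ to $s'$.

(d) Let $n$ be the largest of the numbers $|S^F|_\ell$ for $S\in\mathcal{T}_G$, and let $f$ be $n$ times the characteristic function of $\{1\}$. Then $f_S=\frac{n}{|S^F|}\sum_{y\in S^F}y$ lies in $\Lambda S^F$ for every $S$. By (\ref{tau}), $\tau(f)=n|U^F|^2/|G^F|$. So the stated equality forces $n=|G^F|_\ell$.

Conversely, suppose that $n=|G^F|_\ell$. By Sylow's theorem, every $\ell$-subgroup of $\Gs$ lies in a member of $\mathcal{T}_{G^\ast}$. In view of (\ref{curtis}) and the lemma, it suffices to show that each subgroup $\langle s\rangle\times P$ occurring in the lemma lies in a member of $\mathcal{T}_{G^\ast}$.

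Let $y_1,\dots,y_k$ generate $P$, and put $M_0=G^\ast$ and $M_i=C_{M_{i-1}}(y_i)^\circ$. A maximal torus containing $P$ lies in every $M_i$. By induction, the $\ell'$-element $s$ also lies in every $M_i$, since the component groups involved are $\ell$-groups. Choose an $F^\ast$-stable maximal torus of $M_k$ containing $s$. It is maximal in $G^\ast$, and it contains $P$ because $P$ is central in $M_k$.\qed
\end{context}

\begin{context}\label{sec-p}
{\bf The prime $p$.}\;--- Finally, let $\Lambda$ be any ring with $\Zb\subset\Lambda\subset\Qb$. The ring $\Lambda\EG=\mathrm{End}_{\Lambda G^F}(\Gamma)$ is still a lattice in $\AG$. It has the standard basis
\[
c_n=q_n\,e_\psi ne_\psi,\qquad q_n=[U^F:U^F\cap{}^nU^F],
\]
indexed by the $n\in N_G(T)^F$ such that $\psi$ and ${}^n\psi$ agree on $U^F\cap{}^nU^F$ (see \cite[Sec.\;11D]{CR}). One has $\tau(c_nc_{n'})=q_n$ if $n'=n^{-1}$, and $\tau(c_nc_{n'})=0$ otherwise.

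{\bf Proposition.} {\it The ring $\Zb\KG$ is the integral closure of $\Zb\EG$ in $\Zp\EG$. If $T^{\ast F^\ast}$ is not central in $G^\ast$, then $\Lambda\EG=\Lambda\KG$ holds if and only if $p$ is invertible in $\Lambda$.}

{\it Proof.} Let $R$ be the localisation of $\Zb$ at a prime $\mathfrak{p}$ above $p$. The lattice $\KG$ consists of the restrictions of ordinary virtual characters \cite[Thm.\;33]{Serre}, so we may compute it with Brauer characters defined by means of $\mathfrak{p}$. The irreducible ones are linearly independent modulo $\mathfrak{p}$. Hence $R\KG$ is the ring of all $R$-valued functions in $\AG$.

It follows that $\Zb\KG$ consists of the $\Zb$-valued elements of $\Zp\KG$. As $\Zb\EG$ is finite over $\Zb$, the first assertion now follows from the main theorem.

Suppose that $\Lambda\EG=\Lambda\KG$ and that $p$ is not invertible in $\Lambda$. After localising, we may assume that $\Lambda=R$ for some $\mathfrak{p}$. We count in two ways the elementary divisors equal to $|U^F|$ of the form $(f,f')\mapsto\tau(ff')$.

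On $R\EG$, the elementary divisors are the numbers $q_n$. We have $q_n=|U^F|$ exactly when $n$ represents the longest element of $W$, and every such $n\in N_G(T)^F$ indexes a basis element. This gives the count $|T^F|=|T^{\ast F^\ast}|$.

On $R\KG$, the characteristic functions of the semisimple classes form an orthogonal basis. By (\ref{tau}), the diagonal entries are $\St(s)^2/|C_{\Gs}(s)|$, which are unit multiples of $|\St(s)|$. We have $|\St(s)|=|U^F|$ exactly when $s$ is central in $G^\ast$. This gives the count $|Z(G^\ast)^{F^\ast}|$.

Comparing the two counts, we find that $T^{\ast F^\ast}$ is central in $G^\ast$. The converse implication is the main theorem.\qed

{\bf Remark.} The hypothesis on $T^{\ast F^\ast}$ holds whenever $G$ is not a torus and $F$ is a Frobenius endomorphism over $\F_q$ with $q\geq4$. To see this, let $\alpha$ be a simple root of $G^\ast$ whose orbit under $F^\ast$ has $d$ elements, and let $x$ generate $\F_{q^d}^\times$. On the element $\prod_{i=0}^{d-1}F^{\ast i}(\alpha^\vee(x))$ of $T^{\ast F^\ast}$, the root $\alpha$ takes the value $x^2$ or $x^{2-q^{d/2}}$, and neither equals $1$.

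Some such hypothesis is needed. For $G^F=\mathrm{GL}_2(\F_2)$, both $\Zb\EG$ and $\Zb\KG$ consist of the pairs of algebraic integers that are congruent modulo $3$.
\end{context}

\begin{thebibliography}{DiMi2}
\bibitem[BoKe]{BK} C.\;Bonnaf\'e and R.\;Kessar, {\it On the endomorphism algebras of modular Gelfand--Graev representations}, J.\;Algebra 320 (2008)
\bibitem[BrMi]{BM} M.\;Brou\'e and J.\;Michel, {\it Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini}, J.\;reine angew.\;Math.\;395 (1989)
\bibitem[Ca]{Carter} R.\;W.\;Carter, Finite Groups of Lie Type: Conjugacy Classes and Complex Characters, Wiley (1985)
\bibitem[Cu]{Curtis} C.\;W.\;Curtis, {\it On the Gelfand--Graev representations of a reductive group over a finite field}, J.\;Algebra 157 (1993)
\bibitem[CuRe]{CR} C.\;W.\;Curtis and I.\;Reiner, Methods of Representation Theory, Vol.\;I, Wiley (1981)
\bibitem[CuSh]{CS} C.\;W.\;Curtis and T.\;Shoji, {\it A norm map for endomorphism algebras of Gelfand--Graev representations}, in Finite Reductive Groups (Luminy, 1994), Progr.\;Math.\;141, Birkh\"auser (1997)
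\bibitem[DeLu]{DL} P.\;Deligne and G.\;Lusztig, {\it Representations of reductive groups over finite fields}, Ann.\;of Math.\;103 (1976)
\bibitem[DiMi]{DM} F.\;Digne and J.\;Michel, Representations of Finite Groups of Lie Type, 2nd ed., Cambridge Univ.\;Press (2020)
\bibitem[DiMi2]{DM2} F.\;Digne and J.\;Michel, {\it Fonctions $L$ des vari\'et\'es de Deligne--Lusztig et descente de Shintani}, M\'em.\;Soc.\;Math.\;France 20 (1985)
\bibitem[Dw]{Dwork} B.\;Dwork, {\it On the rationality of the zeta function of an algebraic variety}, Amer.\;J.\;Math.\;82 (1960)
\bibitem[Et]{Eteve} A.\;Eteve, {\it Jordan decomposition, categorical traces and Deligne--Lusztig theory}, arXiv:2501.04113
\bibitem[He]{Helm} D.\;Helm, {\it Curtis homomorphisms and the integral Bernstein center for $\mathrm{GL}_n$}, Algebra Number Theory 14 (2020)
\bibitem[HeMo]{HM} D.\;Helm and G.\;Moss, {\it Converse theorems and the local Langlands correspondence in families}, Invent.\;Math.\;214 (2018)
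\bibitem[Li]{Li} T.-J.\;Li, {\it On endomorphism algebras of Gelfand--Graev representations}, Represent.\;Theory 27 (2023)
\bibitem[Li2]{Li2} T.-J.\;Li, {\it On integral images of Curtis homomorphisms for $\mathrm{GL}_n$ and $\mathrm{U}_n$}, preprint
\bibitem[LiSh]{LS} T.-J.\;Li and J.\;Shotton, {\it On endomorphism algebras of Gelfand--Graev representations II}, Bull.\;London Math.\;Soc.\;55 (2023)
\bibitem[Se]{Serre} J.-P.\;Serre, Linear Representations of Finite Groups, Springer (1977)
\bibitem[Sh]{Shoji} T.\;Shoji, {\it Character sheaves and almost characters of reductive groups, II}, Adv.\;Math.\;111 (1995)
\bibitem[St]{Steinberg} R.\;Steinberg, {\it Endomorphisms of linear algebraic groups}, Mem.\;Amer.\;Math.\;Soc.\;80 (1968)
\end{thebibliography}

\end{document}
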